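\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{A Short Proof of Uniform Diameter Bounds\\ in Pro-$p$ Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmrk}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\maketitle

\begin{abstract}
Bradford proved that the congruence quotients of a standard group with perfect Lie algebra have polylogarithmic diameter for all generating sets, with an exponent depending on the dimension. We give a short proof, which consists of one recursive inequality for the diameter, obtained from an iterated commutator word. It shows that every exponent greater than $3$ is admissible, whatever the dimension. The corresponding theorems for FAb $p$-adic analytic groups and for Chevalley groups become corollaries. We also give a direct proof of a cubic bound for the Nottingham group.
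\end{abstract}

\section{Introduction}

For a subset $S$ of a group, let $B_S(r)$ be the set of products of at most $r$ elements of $S\cup S^{-1}$. If $S$ generates a finite group $Q$, then $\diam(Q,S)$ is the least $r$ with $B_S(r)=Q$. The \emph{worst-case diameter} of $Q$ is
\[
\diam(Q)=\max\{\diam(Q,S):\langle S\rangle=Q\}.
\]
In \cite{Br}, Bradford bounded $\diam(Q)$ by a power of $\log|Q|$ as $Q$ runs through the natural finite quotients of several kinds of profinite group. The aim of this note is to prove his theorems more simply. The simpler argument also gives better exponents.

\subsection{Statement of Results}

Throughout, $R$ is a complete discrete valuation ring with maximal ideal $\mathcal{M}=\pi R$, field of fractions $\mathbb{K}$, and finite residue field of characteristic $p$. Logarithms of real numbers are to base $2$, and $[g,h]=g^{-1}h^{-1}gh$. We ignore the trivial case of groups of dimension zero.

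\begin{defn}
A $d$-dimensional \emph{formal group law} over $R$ is a $d$-tuple $F(X,Y)$ of power series over $R$, in two $d$-tuples of variables, such that
\[
F(X,0)=X,\qquad F(0,Y)=Y,\qquad F(F(X,Y),Z)=F(X,F(Y,Z)).
\]
Its \emph{$R$-standard group} is the set $G=\mathcal{M}^{(d)}$ of $d$-tuples from $\mathcal{M}$, with product $gh=F(g,h)$. The quadratic part $F_2$ of $F$ is bilinear, and the \emph{Lie algebra} $\mathcal{L}_G$ is $\mathbb{K}^d$ with the bracket $(x,y)=F_2(x,y)-F_2(y,x)$. It is \emph{perfect} if it is spanned by brackets.
\end{defn}

The main theorem is the following. Taking $\Gamma=G$ gives \cite[Theorem 1.2]{Br}, where the exponent is allowed to depend on $d$.

\begin{thm}\label{standard}
Let $G$ be a $d$-dimensional $R$-standard group with $\mathcal{L}_G$ perfect, and let $K_n=(\mathcal{M}^n)^{(d)}$. Let $\Gamma$ be $G$, or any group containing $G$ with finite index in which every $K_n$ is normal. Then for each $\alpha>3$ there is $C>0$ such that, for all $n\geq1$,
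\[
\diam(\Gamma/K_n)\leq C(\log|\Gamma/K_n|)^{\alpha}.
\]
\end{thm}

The next two results, which contain \cite[Theorems 1.4 and 1.5]{Br}, are applications. A profinite group is \emph{FAb} if all its open subgroups have finite abelianisation.

\begin{thm}\label{padic}
Let $p\geq3$, let $\Gamma$ be a compact $p$-adic analytic group, and let $(U_n)_n$ be the lower central $p$-series of an open characteristic uniform subgroup $U$. If $\Gamma$ is FAb, then for each $\alpha>3$ there is $C>0$ such that, for all $n\geq 1$,
\[
\diam(\Gamma/U_n)\leq C(\log|\Gamma/U_n|)^{\alpha}.
\]
If $\Gamma$ is not FAb, then no such bound holds, for any $\alpha$.
\end{thm}

By the \emph{adjoint Chevalley group} over $R$ we mean, as in \cite{Br}, the matrix group generated by the root elements $x_\beta(s)$, $s\in R$, acting on the $R$-span of a Chevalley basis.

\begin{thm}\label{chevalley}
Let $\Gamma\leq GL_N(R)$ be one of the following:
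\begin{itemize}
\item[(i)] an adjoint Chevalley group of irreducible type, where the types $A_1$, $B_2$ and $C_l$ are excluded if $p=2$;
\item[(ii)] $SL_N(R)$, where $N\geq3$ if $p=2$;
\item[(iii)] $Sp_N(R)$, or $SO_N(R)$ with $N\geq3$, where $p\geq3$.
\end{itemize}
Let $K_n=\Gamma\cap(I+\pi^n\mathbb{M}_N(R))$. Then for each $\alpha>3$ there is $C>0$ such that, for all $n\geq1$,
\[
\diam(\Gamma/K_n)\leq C(\log|\Gamma/K_n|)^{\alpha}.
\]
\end{thm}

(The abelian group $SO_2$ is left out tacitly in \cite{Br}.) The last result sharpens \cite[Theorem 1.6]{Br}, whose proof gives the exponent $12$. The \emph{Nottingham group} $\mathcal{N}_q$ is the set $T+T^2\mathbb{F}_q[[T]]$ under substitution.

\begin{thm}\label{nottingham}
Let $q$ be a power of an odd prime, and let $K_n\leq\mathcal{N}_q$ consist of the series congruent to $T$ modulo $T^{n+1}$. There is $C=C(q)$ such that, for all $n\geq1$,
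\[
\diam(\mathcal{N}_q/K_n)\leq C(\log|\mathcal{N}_q/K_n|)^{3}.
\]
\end{thm}

Each of the quotients at level $n$ in these theorems has order at least $2^{n-1}$. Hence $n$ is at most twice the logarithm of the order, unless the quotient is trivial. It will therefore be enough to prove upper bounds of the form $O(n^\alpha)$.

\subsection{Background}

The method of correcting an approximation by commutators of coarser approximations is due to Solovay and Kitaev. For $SU(d)$, Kitaev, Shen and Vyalyi \cite{KSV} obtain any exponent above $3$, and Dawson and Nielsen \cite{DN} give a particularly simple recursion with exponent $\log5/\log(3/2)$. Gamburd and Shahshahani \cite{GS} brought the method to $SL_2(\mathbb{Z}/p^n\mathbb{Z})$. Dinai treated $SL_N$ in \cite{D1}, and Chevalley groups over $\mathbb{Z}/p^n\mathbb{Z}$, for $p$ large compared with the rank, in \cite{D2}.

In these profinite arguments the exponent is governed by the number of brackets needed to express an element of the Lie ring. Bradford \cite{Br} needs $d$ brackets for a general standard group, and they reach only a sublattice of finite index. He handles the loss by a three-stage procedure with commutators of elements at unequal depths, which is run twice and then telescoped. The resulting exponent is $6\log(4d+1)/\log3$. To remove the dependence on $d$ for classical groups he uses a second procedure, together with explicit decompositions into at most three brackets in each of $\mathfrak{sl}$, $\mathfrak{so}$ and $\mathfrak{sp}$.

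Two observations make this work unnecessary. First, if one runs an induction on the diameter itself, a bounded loss of depth disappears into the rounding error. Second, one can replace the commutator by a balanced commutator in $t$ variables. A correction still needs only $d$ values of this word, however large $t$ is, so for large $t$ the factor $d$ has little effect on the exponent. Together these give the inequality
\[
D\big((t+1)m\big)\leq D(tm+k)+dt^2\,D(2m),\qquad D(n)=\diam(\Gamma/K_n),
\]
for large $m$, with $k$ independent of $m$. Theorem \ref{standard} follows at once.

For $t=2$ and $k=0$ this has the shape of the Dawson--Nielsen recursion, and the case $t=2$ of Lemma \ref{span} below is \cite[Proposition 4.11]{Br}. Higher commutators were used in the Solovay--Kitaev problem by Kuperberg \cite{Ku}, who chose especially short ones to lower the exponent for semisimple real Lie groups. Balanced commutators also underlie the recent bound $\diam(Q)\leq\varepsilon_0(4\log|Q|)^8$ of Eberhard, Maini, Sabatini and Tracey \cite{EMST}, where $Q$ is soluble and $\varepsilon_0$ is the largest exponent of a factor of its derived series. That bound is polylogarithmic for $G/K_n$ when $R$ has characteristic $p$, and for the Nottingham quotients. It does not cover $R=\mathbb{Z}_p$, where $\varepsilon_0$ grows faster than any power of $n$. The proof of Theorem \ref{nottingham} follows the layer-by-layer scheme of \cite{D1}.

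Section \ref{recursion} sets up the recursion. Section \ref{analytic} proves Theorem \ref{standard}, using only the quadratic Taylor expansions of the group operations, and then deduces Theorems \ref{padic} and \ref{chevalley}. Section \ref{nott} treats the Nottingham group. No result of \cite{Br} is used.

\section{A Solovay--Kitaev Recursion}\label{recursion}

\begin{propn}\label{SK}
Let $(K_n)_{n\geq1}$ be a descending sequence of normal subgroups of finite index in a group $\Gamma$, and let $t\geq2$, $k\geq0$, $A\geq1$ be integers. Suppose that for every $m\geq1$ and $g\in K_{tm+k}$ there are a group word $v$ of length at most $A$ and elements $g_1,\ldots,g_r\in\Gamma$ such that
\[
v(h_1,\ldots,h_r)\in gK_{(t+1)m}\quad\text{whenever } h_i\in g_iK_{2m}\text{ for all } i.
\]
If $\alpha>0$ satisfies $t^\alpha+2^\alpha A<(t+1)^\alpha$, then $\diam(\Gamma/K_n)=O(n^\alpha)$.
\end{propn}

\begin{proof}
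Write $D(n)=\diam(\Gamma/K_n)$ and $m=\lceil n/(t+1)\rceil$. Since $m/n\to1/(t+1)$, there is $n_0$ such that, for $n\geq n_0$,
\begin{equation}\label{numerical}
(tm+k)^\alpha+A(2m)^\alpha\leq n^\alpha.
\end{equation}
In particular $tm+k$ and $2m$ are then less than $n$.

Let $n\geq n_0$, let $S\subseteq\Gamma$ generate $\Gamma$ modulo $K_n$, and let $\gamma\in\Gamma$. Choose $u\in B_S(D(tm+k))$ with $g=u^{-1}\gamma\in K_{tm+k}$. Apply the hypothesis to $g$, and choose $h_i\in B_S(D(2m))\cap g_iK_{2m}$. Then $u\,v(h_1,\ldots,h_r)$ lies in $\gamma K_{(t+1)m}\subseteq\gamma K_n$. Thus
\[
D(n)\leq D(tm+k)+A\,D(2m).
\]
The bound $D(n)\leq|\Gamma:K_{n_0}|\,n^\alpha$ is trivial for $n<n_0$, and by (\ref{numerical}) it follows for all $n$ by induction.
\end{proof}

\section{Analytic Pro-$p$ Groups}\label{analytic}

Let $G$ be a $d$-dimensional $R$-standard group, and let $L=R^d$ with the bracket of $\mathcal{L}_G$. As sets, $G=\pi L$ and $K_n=\pi^nL$. Reduction of coordinates modulo $\pi^n$ is a homomorphism with kernel $K_n$. So $K_n$ is normal of index $|R/\mathcal{M}|^{d(n-1)}$, and $gK_n=hK_n$ if and only if $g\equiv h\pmod{\pi^n}$.

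The product and the commutator are given by power series over $R$. The first is $X+Y$ plus terms of degree at least $2$, and the second is $(X,Y)$ plus terms of degree at least $3$; see \cite[13.16]{DDMS}, or compare quadratic terms in $gh=hg[g,h]$. Hence, for $g,h\in K_a$,
\begin{align}
gh&\equiv g+h\pmod{\pi^{2a}},\label{product}\\
[g,h]&\equiv(g,h)\pmod{\pi^{3a}}.\label{commutator}
\end{align}

For $t$ a power of $2$, define a group word $w_t$ and a Lie monomial $W_t$, each in $t$ variables, by $w_1(x)=W_1(x)=x$ and
\[
w_{2t}(\bx,\by)=[w_t(\bx),w_t(\by)],\qquad W_{2t}(\bx,\by)=(W_t(\bx),W_t(\by)).
\]
The word $w_t$ has length $t^2$, and $W_t:L^t\to L$ is $R$-multilinear.

\begin{lem}\label{leading}
For $m\geq1$ and $\bx\in L^t$,
\[
w_t(\pi^m\bx)\equiv\pi^{tm}W_t(\bx)\pmod{\pi^{(t+1)m}}.
\]
\end{lem}

\begin{proof}
This is clear for $t=1$. If it holds for $t$, then $w_t(\pi^m\bx)=\pi^{tm}x'$ and $w_t(\pi^m\by)=\pi^{tm}y'$, with $x'\equiv W_t(\bx)$ and $y'\equiv W_t(\by)$ modulo $\pi^m$. By (\ref{commutator}), and since $3t\geq2t+1$,
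\[
[\pi^{tm}x',\pi^{tm}y']\equiv\pi^{2tm}(x',y')\equiv\pi^{2tm}W_{2t}(\bx,\by)\pmod{\pi^{(2t+1)m}}.\qedhere
\]
\end{proof}

\begin{lem}\label{span}
If $\mathcal{L}_G$ is perfect, then for each $t$ there is $k\geq0$ such that every element of $\pi^kL$ is a sum of $d$ values of $W_t$ on $L^t$.
\end{lem}

\begin{proof}
If the values of $W_t$ span $\mathcal{L}_G$ over $\mathbb{K}$, then those of $W_{2t}$ span $(\mathcal{L}_G,\mathcal{L}_G)=\mathcal{L}_G$. So, for every $t$, some $d$ values of $W_t$ form a $\mathbb{K}$-basis. Their $R$-span contains $\pi^kL$ for some $k$, and an $R$-multiple of a value is again a value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{standard}]
As $\alpha>3$, we can choose a power $t\geq2$ of $2$ with $\alpha t^{\alpha-3}>2^\alpha d$. Then $A=dt^2$ satisfies
\[
(t+1)^\alpha-t^\alpha\geq\alpha t^{\alpha-1}>2^\alpha A.
\]
Take $k$ from Lemma \ref{span}. It remains to check the hypothesis of Proposition \ref{SK}. Any $g\in K_{tm+k}$ can be written
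\[
g=\pi^{tm}\big(W_t(\bx_1)+\cdots+W_t(\bx_d)\big),\qquad\bx_i\in L^t.
\]
Let $v$ be the product of $d$ copies of $w_t$ in disjoint variables, a word of length $A$. For its arguments take the entries of $\pi^m\bx_1,\ldots,\pi^m\bx_d$. Changing these within their cosets of $K_{2m}$ replaces each $\bx_i$ by some $\by_i\equiv\bx_i\pmod{\pi^m}$. By Lemma \ref{leading}, and (\ref{product}) with $a=tm$,
\[
\prod_{i=1}^dw_t(\pi^m\by_i)\equiv\pi^{tm}\sum_{i=1}^dW_t(\by_i)\equiv g\pmod{\pi^{(t+1)m}}.
\]
Hence $\diam(\Gamma/K_n)=O(n^\alpha)$.
\end{proof}

\begin{rmrk}
For an exponent that may depend on $d$, as in \cite{Br}, it suffices to take $t=2$. Lemma \ref{leading} is then just (\ref{commutator}), and the proof gives every $\alpha>\log(4d+1)/\log(3/2)$.
\end{rmrk}

\subsection{FAb $p$-adic Analytic Groups}

We recall the Lie theory of a uniform pro-$p$ group $U$ of dimension $d$, for $p$ odd \cite[Chapters 4, 6, 7 and 9]{DDMS}. The logarithm identifies $U$ with a Lie ring $\Lambda\cong\mathbb{Z}_p^d$ such that $(\Lambda,\Lambda)\subseteq p\Lambda$. Powers become scalar multiples, $U_n$ becomes $p^{n-1}\Lambda$, and the product becomes the Campbell--Hausdorff series $x+y+\frac12(x,y)+\cdots$. The term of degree $r\geq2$ in this series is a combination of brackets of length $r$, with coefficients in $p^{1-r}\mathbb{Z}_p$.

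Brackets of length $r$ lie in $p^{r-1}\Lambda$. So, in a basis of $\Lambda$, the series is a formal group law over $\mathbb{Z}_p$. Its standard group is $U_2=p\Lambda$, with $K_n=U_{n+1}$ and Lie algebra $\Lambda\otimes\mathbb{Q}_p$.

\begin{proof}[Proof of Theorem \ref{padic}]
Let $\Gamma$ be FAb. By the Campbell--Hausdorff formula, a linear map $\Lambda\to\mathbb{Z}_p$ that kills all brackets is a continuous homomorphism on $U$, and so is zero. Thus $\Lambda\otimes\mathbb{Q}_p$ is perfect. Each $U_n$ is normal in $\Gamma$, so Theorem \ref{standard} applies with $G=U_2$.

If $\Gamma$ is not FAb, then some $U_r$ has infinite abelianisation. Being a finitely generated pro-$p$ group, it has a continuous epimorphism $\phi:U_r\to\mathbb{Z}_p$, and $\phi(U_n)=p^{n-r}\mathbb{Z}_p$ for $n\geq r$. Fix a finite symmetric topological generating set $S$ of $\Gamma$ and a transversal $Z\ni1$ to $U_r$, and put $Y=U_r\cap ZSZ^{-1}$. By Schreier rewriting, each element of $B_S(\ell)\cap U_r$ is a product of at most $\ell$ elements of $Y$. So $\phi$ takes at most $(\ell+1)^{|Y|}$ values on this set. For $\ell=\diam(\Gamma/U_n)$ these values cover $\mathbb{Z}_p/p^{n-r}\mathbb{Z}_p$, whence
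\[
(\diam(\Gamma/U_n)+1)^{|Y|}\geq p^{n-r}.
\]
The diameter therefore grows exponentially in $n$, while $\log|\Gamma/U_n|=O(n)$.
\end{proof}

\subsection{Chevalley Groups over $R$}

Let $\mathbf{G}$ be a smooth affine group scheme of relative dimension $d$ over $R$, and let $G_n$ be the kernel of $\mathbf{G}(R)\to\mathbf{G}(R/\mathcal{M}^n)$. The completion of the coordinate ring along the identity section is $R[[X_1,\ldots,X_d]]$, and comultiplication gives a formal group law. The coordinates $X_i$ identify $G_1$ with its standard group, $G_n$ with $(\mathcal{M}^n)^{(d)}$, and $\mathrm{Lie}(\mathbf{G}_{\mathbb{K}})$ with $\mathcal{L}_{G_1}$. By Theorem \ref{standard}, for every $\alpha>3$,
\begin{equation}\label{scheme}
\diam(\mathbf{G}(R)/G_n)=O(n^\alpha)\quad\text{if }\mathrm{Lie}(\mathbf{G}_{\mathbb{K}})\text{ is perfect.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{chevalley}]
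For $p$ odd the scheme $SO_N$ is smooth. Its Lie algebra is spanned by the matrices $X_{ij}=E_{ij}-E_{ji}$, and $X_{ik}=(X_{ij},X_{jk})$ for distinct $i,j,k$. So (\ref{scheme}) applies when $N\geq3$.

Next let $\mathbf{G}$ be the simply connected Chevalley scheme of a type allowed in (i). It is smooth, and its Lie algebra is spanned by the root vectors $E_\beta$ and the coroots $H_\beta$, with
\[
(E_\beta,E_{-\beta})=H_\beta,\qquad(H_\gamma,E_\beta)=\langle\beta,\gamma^\vee\rangle E_\beta.
\]
This algebra is perfect provided that each root $\beta$ has a Cartan integer $\langle\beta,\gamma^\vee\rangle$ prime to $p$. For $p$ odd, take $\gamma=\beta$. For $p=2$, use the Weyl group to make $\beta$ simple; outside types $A_1$, $B_2$ and $C_l$, some neighbour $\gamma$ of $\beta$ in the Dynkin diagram gives $-1$ or $-3$. So (\ref{scheme}) applies to $\mathbf{G}$. This covers $SL_N$ and $Sp_N$.

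Finally, since $R$ is local, $\mathbf{G}(R)$ is generated by root elements \cite{Abe}. The adjoint group $\Gamma$ is therefore its image in the adjoint representation, which is defined over $R$ and so maps $G_n$ into $K_n$. Thus $\Gamma/K_n$ is a quotient of $\mathbf{G}(R)/G_n$. Worst-case diameter does not increase under quotients, since the full preimage of a generating set generates. For $\beta$ simple, $x_\beta(s)E_{-\beta}$ has $H_\beta$-coordinate $s$, so $|\Gamma/K_n|\geq|R/\mathcal{M}^n|\geq2^n$, as required.
\end{proof}

\section{The Nottingham Group}\label{nott}

For $f\in K_r$, let $c_r(f)$ be the coefficient of $T^{r+1}$ in $f$. Then $c_r:K_r\to\mathbb{F}_q$ is an epimorphism with kernel $K_{r+1}$, and $|\mathcal{N}_q:K_r|=q^{r-1}$. We use the standard commutator formula \cite{Ca}: if $f\in K_i$ and $g\in K_j$, then $[f,g]\in K_{i+j}$ and
\begin{equation}\label{witt}
c_{i+j}([f,g])=\pm(i-j)\,c_i(f)\,c_j(g).
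\end{equation}
The sign depends only on the convention for the order of substitution.

\begin{proof}[Proof of Theorem \ref{nottingham}]
Let $S$ generate $\mathcal{N}_q$ modulo $K_n$. For $1\leq r<n$, let $\ell_r$ be least such that $c_r$ takes every value on $B_S(\ell_r)\cap K_r$. Then $\ell_r\leq|\mathcal{N}_q:K_{r+1}|=q^r$. We claim that $\ell_r\leq q^4(r^2-2)$ for $r\geq2$. This is clear for $r\leq4$.

For $r\geq5$, write $r=i+j$ with $i\geq2$ and $j-i\in\{1,2\}$. As $q$ is odd, $i-j\neq0$ in $\mathbb{F}_q$. By (\ref{witt}), $c_r$ takes every value on the commutators $[f,g]$ with $f\in B_S(\ell_i)\cap K_i$ and $g\in B_S(\ell_j)\cap K_j$. By induction,
\[
\ell_r\leq2\ell_i+2\ell_j\leq q^4\big(r^2+(j-i)^2-8\big)\leq q^4(r^2-2),
\]
which proves the claim. Correcting one coefficient at a time gives
\[
\diam(\mathcal{N}_q/K_n,S)\leq\ell_1+\cdots+\ell_{n-1}\leq q^4n^3.\qedhere
\]
\end{proof}

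\begin{thebibliography}{99}

\bibitem{Abe} E.~Abe, Chevalley groups over local rings, \emph{T\^ohoku Math. J.} 21 (1969), 474--494.

\bibitem{Br} H.~Bradford, New uniform diameter bounds in pro-$p$ groups, \emph{Groups Geom. Dyn.} 12 (2018), 803--836. Statement numbers and exponents refer to the October 2014 preprint, arXiv:1410.3007.

\bibitem{Ca} R.~Camina, The Nottingham group, in \emph{New Horizons in Pro-$p$ Groups}, Progr. Math. 184, Birkh\"auser, 2000, 205--221.

\bibitem{DN} C.~M.~Dawson and M.~A.~Nielsen, The Solovay--Kitaev algorithm, \emph{Quantum Inf. Comput.} 6 (2006), 81--95.

\bibitem{D1} O.~Dinai, Poly-log diameter bounds for some families of finite groups, \emph{Proc. Amer. Math. Soc.} 134 (2006), 3137--3142.

\bibitem{D2} O.~Dinai, Diameters of Chevalley groups over local rings, arXiv:1201.4686 (2012).

\bibitem{DDMS} J.~D.~Dixon, M.~P.~F.~du~Sautoy, A.~Mann and D.~Segal, \emph{Analytic Pro-$p$ Groups}, 2nd edition, Cambridge University Press, 1999.

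\bibitem{EMST} S.~Eberhard, E.~Maini, L.~Sabatini and G.~Tracey, Diameter bounds for arbitrary finite groups and applications, arXiv:2604.15303 (2026).

\bibitem{GS} A.~Gamburd and M.~Shahshahani, Uniform diameter bounds for some families of Cayley graphs, \emph{Int. Math. Res. Not.} 2004, no.~71, 3813--3824.

\bibitem{KSV} A.~Yu.~Kitaev, A.~H.~Shen and M.~N.~Vyalyi, \emph{Classical and Quantum Computation}, Grad. Stud. Math. 47, Amer. Math. Soc., 2002.

\bibitem{Ku} G.~Kuperberg, Breaking the cubic barrier in the Solovay--Kitaev algorithm, arXiv:2306.13158 (2023).

\end{thebibliography}

\end{document}
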